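\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\nc}{NC}

\title[Meandric systems with one side of bounded depth]{Generating series and asymptotics for\\ meandric systems with one side of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we enumerate meandric systems whose top side has depth at most $h$, the bottom side being arbitrary. For $h=2$, an implicit formula for the generating series was found by M.~Fukuda and I.~Nechita. We show that for every $h$ the series is algebraic and is determined by one quadratic equation over Temperley--Lieb diagrams. For $h=2$ we obtain a product formula for all its coefficients. For every $h\ge2$ we prove that the critical exponent is $3/2$ at all non-negative loop weights, meanders included, and we estimate the number of systems of order $n$ with $k$ loops with relative error $O(1/n)$, uniformly in the whole range $1\le k\le n$. Finally, the growth rates increase to that of unrestricted meandric systems, and an operator model gives an explicit speed of convergence at the loop weights $\ell\ge 2$ and $\ell=2\cos(\pi/m)$, $m\ge3$.
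\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A meandric system of order $n$ is a family of disjoint loops crossing a line at $2n$ points. It is described by two \emph{arch configurations}, one on each side of the line, and it is a \emph{meander} when there is a single loop. Counting meanders is a long-standing problem \cite{LZ,DGG}. Even their exponential growth rate is unknown; it lies between $11.38$ and $12.806$ by \cite{AP,CDDV}.

Exact results are available when one side is very simple. P.~Di Francesco, O.~Golinelli and E.~Guitter treated some fixed top configurations in \cite[Section 6.3]{DGG}. I.~P.~Goulden, A.~Nica and D.~Puder \cite{GNP} introduced the systems with \emph{shallow top}, in which no point of the line lies under more than two top arches. They counted the meanders in this class and found the mean number of loops. M.~Fukuda and I.~Nechita \cite[Theorem 5.1]{FN} then used boolean and free cumulants to express the generating series of all shallow top systems, by order, number of loops, and number of blocks on each side. Their expression contains an implicit free transform, and their method depends on the description of shallow tops by interval partitions.

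Our starting point is this last theorem, which we extend from depth two to an arbitrary depth $h$, keeping all its statistics. We decompose a system along its bottom arches, and remember only how each piece connects the top strands that enter and leave it. There are finitely many possibilities, and we obtain a quadratic equation in a finite-dimensional algebra. In particular the generating series is algebraic (Theorem \ref{thm:equation}). At depth two the equation can be solved completely: every coefficient of the series of \cite{FN} is $1/n$ times a product of four binomial coefficients (Theorem \ref{thm:product}).

We then determine the asymptotics for each $h\ge2$. With any weight $\ell\ge0$ per loop, where $\ell=0$ selects meanders, the count behaves like $C_h(\ell)R_h(\ell)^nn^{-3/2}$, with $C_h$ and $R_h$ analytic (Theorem \ref{thm:weight}). Thus there is no phase transition. Moreover, the number of systems with exactly $k$ loops is
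\[
\frac1n\binom{n}{k-1}\binom{2n}{n-k}\,e^{n\phi_h(k/n)+\chi_h(k/n)}\bigl(1+O(1/n)\bigr)
\]
uniformly for $1\le k\le n$, where $\phi_h,\chi_h$ are analytic on the closed interval $[0,1]$ (Theorem \ref{thm:uniform}). We are not aware of an earlier formula of this kind even for $h=2$. Lastly, $R_h(\ell)$ increases to the unrestricted growth rate, with an error $O(h^{-2})$ at the weights for which the Temperley--Lieb form is positive (Theorem \ref{thm:rate}). We obtain no speed of convergence at the other weights, and our results do not determine the asymptotics of unrestricted meanders.

Several of the tools have a history in this subject. The Temperley--Lieb algebra was applied to meanders in \cite{DGG2}, and connectivity states underlie I.~Jensen's transfer matrix \cite{Jensen}. Non-commutative formulations of the problem appear in \cite{Makeenko,Harris}, and our equation has the form of the one satisfied by an operator-valued semicircular element \cite{MS}. The square-root singularity is obtained by the method of Drmota, Lalley and Woods, see \cite{Drmota} and \cite[Section VII.6]{FS}. Removing the loops with two crossings is the idea used in \cite{FN2} for a fixed value of $n-k$. Our operator model is a version of the one of S.~Curran, V.~F.~R.~Jones and D.~Shlyakhtenko \cite{CJS}.

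The plan is the following. Section \ref{sec:comb} introduces the combinatorial objects, and Section \ref{sec:equation} contains the quadratic equation and two lemmas. Depths two and three are treated in Section \ref{sec:small}. Sections \ref{sec:weight} and \ref{sec:loops} deal with a fixed loop weight and with a prescribed number of loops, respectively. The limit $h\to\infty$ is the subject of Section \ref{sec:operator}.

\section{Combinatorial aspects of bounded depth}\label{sec:comb}

\subsection{Partitions, arches and depth}

We follow the notation of \cite{FN}. Let $\nc(n)$, $\inter(n)$ and $\nc_2(n)$ be the sets of non-crossing partitions, interval partitions and non-crossing pairings of $[n]$. A partition $\alpha$ is identified with the permutation whose cycles are its blocks, ordered increasingly. We write $\#(\cdot)$ for the number of cycles and $\|\cdot\|=n-\#(\cdot)$.

The \emph{fattening} of $\alpha$ joins $2i$ to $2\alpha(i)-1$ for each $i$. It gives a bijection $\nc(n)\to\nc_2(2n)$. Each block produces exactly one arch with odd left endpoint, so
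\begin{equation}\label{eq:parity}
\|\alpha\|=\text{number of arches whose left endpoint is even}.
\end{equation}
The meandric system with top $\alpha$ and bottom $\beta$ has $\#(\alpha^{-1}\beta)$ loops \cite[Proposition 2.1]{FN}.

The $2n$ points cut the line into $2n+1$ \emph{gaps}. The \emph{height} of an arch configuration at a gap is the number of arches spanning it, and the \emph{depth} is the largest height. Let $\nc^{(h)}(n)$ be the set of partitions whose fattening has depth at most $h$, so that $\nc^{(2)}(n)=\inter(n)$. Throughout, $h\ge2$, and implied constants may depend on $h$.

\begin{definition}
We set
\[
M_h(X,Y,A,B)=\sum_{n\ge1}X^n\sum_{\substack{\alpha\in\nc^{(h)}(n)\\ \beta\in\nc(n)}}Y^{\|\alpha^{-1}\beta\|}A^{\|\alpha\|}B^{\|\beta\|}.
\]
In the variables $z=XY$ and $\ell=1/Y$ we have $M_h=\ell H_h$, where
\[
H_h(z,\ell)=\sum_{n\ge1}p_{h,n}(\ell)z^n,\qquad
p_{h,n}(\ell)=\sum_{\substack{\alpha\in\nc^{(h)}(n)\\ \beta\in\nc(n)}}\ell^{\#(\alpha^{-1}\beta)-1}A^{\|\alpha\|}B^{\|\beta\|}.
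\]
We denote by $N_h(n,k)$ the number of systems of order $n$ with $k$ loops and top depth at most $h$.
\end{definition}

The series $\Gamma_j(X)$ counting arch configurations of depth at most $j$, the empty one included, satisfies $\Gamma_0=1$ and $\Gamma_j=1/(1-X\Gamma_{j-1})$. It counts closed walks from an end of the path with $j+1$ vertices. Hence for $j\ge1$ its radius of convergence is
\begin{equation}\label{eq:xj}
x_j=\Bigl(4\cos^2\frac{\pi}{j+2}\Bigr)^{-1}.
\end{equation}

\subsection{Diagrams and windows}

A \emph{diagram} of type $(i,j)$, with $0\le i,j\le h$ and $i+j$ even, is a non-crossing pairing of $i$ points on the left side and $j$ points on the right side of a rectangle. Let $\mathcal T_h$ be the algebra over $\mathbb Z[\ell,A,B]$ with the diagrams as a basis and the following product. If the types match, $DE$ is the concatenation of $D$ and $E$, each closed loop being replaced by a factor $\ell$. Otherwise $DE=0$.

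Let $I_i$ consist of $i$ horizontal strands. Thus $I_0$ is the empty diagram, and the unit is $\mathbf 1=I_0+\dots+I_h$. We write $U$ for the diagram of type $(2,0)$, and $D^*$ for the left-right mirror image of $D$.

\begin{definition}
A \emph{window} of order $n\ge0$ is a pair $w=(\omega,\pi)$, where $\omega=(\omega_0,\dots,\omega_{2n})$ is a path in $\{0,\dots,h\}$ with steps $\pm1$, and $\pi\in\nc_2(2n)$.
\end{definition}

To draw $w$, put $\pi$ below the line and let $\omega_0$ strands enter from the left above the line. If the $m$-th step goes up, a new lowest strand starts at the point $m$. If it goes down, the lowest strand ends at $m$. The remaining $\omega_{2n}$ strands leave to the right. The picture consists of a diagram $D(w)$ of type $(\omega_0,\omega_{2n})$ and of some number $c(w)$ of loops. Let $a(w)$ be the number of up-steps starting at an odd height, and let $b(w)$ be the number of arches $\{m<m'\}$ of $\pi$ with $\omega_{m-1}$ odd.

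\begin{lemma}\label{lem:realize}
Every diagram of type $(i,j)$ is $D(w)$ for a window of order $(i+j)/2$ with no loops.
\end{lemma}
\begin{proof}
Let $\omega$ descend from $i$ to $0$ and then climb to $j$. The top strands join $1,\dots,i+j$ to the boundary points of the rectangle, taken upwards on the left and then downwards on the right. This is their cyclic order, so the given diagram induces a non-crossing pairing $\pi$ of $[i+j]$.
\end{proof}

\section{Generating series for arbitrary depth}\label{sec:equation}

\subsection{The quadratic equation}

Let $D$ have type $(i,j)$, and let $i'=i\pm1$ and $j'=j\pm1$ lie in $\{0,\dots,h\}$. Draw an extra horizontal strand under $D$. If $i'=i-1$, join its left end to the lowest left point of $D$. If $j'=j-1$, do the same on the right. We call the result $D_{i'j'}$. It is a diagram of type $(i',j')$, multiplied by $\ell$ if a loop has been closed. Define a linear map $\eta$ of $\mathcal T_h$ by
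\[
\eta(D)=\sum_{i',j'}B^{\,i'\bmod 2}\,\tau(i',i)\,\tau(j,j')\,D_{i'j'},
\]
where $\tau(m,m')=A$ if $m$ is odd and $m'=m+1$, and $\tau(m,m')=1$ otherwise.

\begin{theorem}\label{thm:equation}
The equation
\begin{equation}\label{eq:main}
G=\mathbf 1+z\,\eta(G)\,G
\end{equation}
has a unique solution in $\mathcal T_h[[z]]$, and the coefficient of $I_0$ in $G$ is $1+M_h$. The series $M_h$ is algebraic over $\mathbb Q(X,Y,A,B)$.
\end{theorem}
\begin{proof}
The equation determines the coefficients of $G$ recursively. We check that it is solved by
\[
G=\sum_{n\ge0}z^n\sum_{w\text{ of order }n}\ell^{c(w)}A^{a(w)}B^{b(w)}D(w).
\]
In a window $w$ of positive order, let $\{1,m\}$ be the first bottom arch. The points $2,\dots,m-1$ carry a window $w'$, and the points after $m$ carry a window $w''$. The data $w'$, $i'=\omega_0$, $j'=\omega_m$ and $w''$ determine $w$. They are arbitrary, except that $i',j'$ are adjacent to the end heights of $w'$, and $w''$ starts at height $j'$. From the picture,
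\[
\ell^{c(w)}D(w)=\ell^{c(w')+c(w'')}D(w')_{i'j'}D(w'').
\]
The steps $1$ and $m$ and the arch $\{1,m\}$ contribute exactly the weight in the definition of $\eta$. This proves \eqref{eq:main}.

The windows with $D(w)=I_0$ are the meandric systems of top depth at most $h$, including the empty one. For them $\omega_{m-1}$ is odd if and only if $m$ is even. By \eqref{eq:parity}, the coefficient of $I_0$ is $1+M_h$.

Now write
\[
G=\mathbf 1+\ell\,y_{I_0}I_0+\sum_{D\ne I_0}y_DD,
\]
so that $y_{I_0}=H_h$. If a product $E_{i'j'}F$ is a non-zero multiple of $I_0$, its extra strand lies on a loop. We may therefore divide the $I_0$-component of \eqref{eq:main} by $\ell$, and we obtain a finite system
\begin{equation}\label{eq:system}
y=z\,\Phi(\ell,y),
\end{equation}
where each $\Phi_D$ is a polynomial in $\ell,A,B,y$ with non-negative integer coefficients. The determinant of $\mathrm{Id}-z\,\partial_y\Phi$ equals $1$ at $z=0$. Hence every derivation of the field $\mathbb Q(z,\ell,A,B,y)$ that vanishes on $\mathbb Q(z,\ell,A,B)$ is zero. In characteristic zero this means that the extension is algebraic.
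\end{proof}

\begin{remark}
Algebraicity fails without the bound on the depth. At $Y=A=B=1$ the coefficients are then $\mathrm{Cat}_n^2\sim16^n/(\pi n^3)$, and an algebraic series cannot have such asymptotics \cite[Section VII.7]{FS}.
\end{remark}

\subsection{Useful lemmas}

The two lemmas below are used from Section \ref{sec:weight} on. Fix real numbers $A,B>0$ and $\ell\ge0$. We say that $E$ \emph{feeds} $D$ if the polynomial $\Phi_D(\ell,\cdot)$ depends on $y_E$. We say that $E$ \emph{leads to} $D$ if a chain of such relations goes from $E$ to $D$. Let $\mathcal S$ be the set of all diagrams if $\ell>0$, and the set of non-empty diagrams if $\ell=0$.

\begin{lemma}\label{lem:connected}
Every element of $\mathcal S$ leads to every diagram. If $\ell=0$, then $I_0$ feeds no diagram.
\end{lemma}
\begin{proof}
Let $E\ne I_0$. We use two kinds of moves, each allowed when it closes no loop. First, $E$ feeds $E_{i'j'}$. Second, $E$ leads to $D'E$ for any diagram $D'$ of matching type. Indeed, cut the window given by Lemma \ref{lem:realize} for $D'$ between its outermost bottom arches. This writes $D'$ as a loop-free product of diagrams of the form $F_{i'j'}$, and we multiply $E$ by them one at a time. The intermediate diagrams are non-empty because no loop is closed.

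We show that $E$ leads to $I_1$. Suppose its type $(i,j)$ satisfies $i+j\ge4$. The move $E\mapsto E_{i+1,j-1}$ closes no loop, so we may assume $i\ge2$. List the boundary points downwards on the left and then upwards on the right. The second point is not paired with both the first and the third. Join it to one of these two which is not its partner. This is a left multiplication by a diagram of type $(i-2,i)$, or it is the move $E\mapsto E_{i-1,j-1}$. It closes no loop and lowers $i+j$ by two. Repeating, we reach $I_1$, $U$ or $U^*$, and $U_{11}=(U^*)_{11}=I_1$.

Conversely, $I_1$ leads to $I_1,\dots,I_h$ and to $U$ by moves of the first kind. A non-empty diagram $D$ of type $(i,j)$ equals $DI_j$ if $j\ge1$. If $j=0$, then $D=D'U$, where $D'$ is obtained by cutting an outermost arc of $D$ and leading the two ends to the right side. Thus $I_1$ leads to $D$.

Finally, $(I_1)_{00}=\ell I_0$, so $I_1$ feeds $I_0$ for every $\ell\ge0$. The variable $y_{I_0}$ occurs in $\Phi$ only through $\ell y_{I_0}$, and $(I_0)_{11}=I_1$. So $I_0$ feeds $I_1$ when $\ell>0$, and feeds nothing when $\ell=0$.
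\end{proof}

The second lemma is a saddle point estimate which remains accurate for bounded exponents.

\begin{lemma}\label{lem:saddle}
Let $F,V,W$ be convergent real power series in $t=(t_1,\dots,t_d)$. Assume that $F(0)=0$ and that $V(0)$, $W(0)$ and all $\partial_iF(0)$ are positive. Let $W_n=W+O(1/n)$ be analytic on a fixed complex neighbourhood of $0$. Then there are $\varepsilon>0$ and real-analytic functions $\phi,\chi$ on $[0,\varepsilon]$, with $\phi(0)=0$, such that uniformly for $0\le r\le\varepsilon n$,
\[
[t_1^r\cdots t_d^r]\,W_nV^re^{nF}=\Bigl(\frac{n^r}{r!}\Bigr)^de^{n\phi(r/n)+\chi(r/n)}\bigl(1+O(1/n)\bigr).
\]
\end{lemma}
\begin{proof}
By rescaling, assume $V(0)=W(0)=\partial_iF(0)=1$. Take first $W_n=W$ and $r\ge1$. Substituting $t=\theta\zeta$ with $\theta=r/n$, the coefficient becomes $\theta^{-dr}\mathcal I_r(\theta)$, where
\[
\mathcal I_r(\theta)=\frac1{(2\pi\mathrm i)^d}\oint W(\theta\zeta)\,e^{rS(\theta,\zeta)}\prod_i\frac{d\zeta_i}{\zeta_i},\qquad
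S=\frac{F(\theta\zeta)}\theta+\log V(\theta\zeta)-\sum_i\log\zeta_i .
\]
Regard $\theta$ as a small complex variable. We have $S(0,\zeta)=\sum_i(\zeta_i-\log\zeta_i)$ and $\mathcal I_r(0)=(r^r/r!)^d$. The non-degenerate critical point $(1,\dots,1)$ extends to an analytic family $\zeta(\theta)$, with critical values $S_*(\theta)$ and $S_*(0)=d$.

Integrate over $\zeta_i=\zeta_i(\theta)e^{\mathrm i\vartheta_i}$, $\vartheta\in[-\pi,\pi]^d$. The bound $\operatorname{Re}(S-S_*)\le-c|\vartheta|^2$ holds at $\theta=0$. It persists for small $\theta$, with a smaller $c>0$, because $S-S_*$ vanishes to second order at $\vartheta=0$ and varies continuously in the $C^2$ norm. Laplace's method gives an analytic function $a(\theta)$, with $a(0)=1$, such that
\[
\mathcal E_r(\theta):=(2\pi r)^{d/2}e^{-rS_*(\theta)}\,\mathcal I_r(\theta)/a(\theta)=1+O(1/r)
\]
uniformly on a disc around $0$. Since $\mathcal E_r$ is analytic, Cauchy's estimate gives $\mathcal E_r(\theta)-\mathcal E_r(0)=O(|\theta|/r)$ on a smaller disc. At $\theta=r/n$ this is $O(1/n)$. Also $\inf_r\mathcal E_r(0)>0$. Therefore
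\[
\theta^{-dr}\mathcal I_r(\theta)=\Bigl(\frac{n^r}{r!}\Bigr)^de^{r(S_*(\theta)-d)}a(\theta)\bigl(1+O(1/n)\bigr).
\]
We take $\phi(\theta)=\theta(S_*(\theta)-d)$ and $\chi=\log a$. The formula then holds for $r=0$ too. Replacing $W$ by $W_n$ changes $\mathcal I_r$ by $O(n^{-1}r^{-d/2}e^{rS_*})$, which is within the error term.
\end{proof}

\section{Meandric systems with top depth two and three}\label{sec:small}

We now solve \eqref{eq:main} in the first cases. Write $G=G_{\rm e}+G_{\rm o}$ according to the parity of the types. The map $\eta$ exchanges the two parities, and $G=(\mathbf 1-z\eta(G))^{-1}$. The next theorem makes \cite[Theorem 5.1]{FN} fully explicit.

\begin{theorem}\label{thm:product}
Let $0\le a,b\le n-1$, and put $s=(r+a-b)/2$ and $t=(r-a+b)/2$. The number of pairs $(\alpha,\beta)\in\inter(n)\times\nc(n)$ with $\|\alpha^{-1}\beta\|=r$, $\|\alpha\|=a$ and $\|\beta\|=b$ is
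\[
[X^nY^rA^aB^b]\,M_2=\frac1n\binom nb\binom bt\binom{n-a}{t+1}\binom{n+t}{s}
\]
if $s$ and $t$ are non-negative integers, and is zero otherwise.
\end{theorem}
\begin{proof}
Write $M=M_2$, $K=M/(1+M)$, $G_{\rm o}=\sigma I_1$, $q=z\sigma$ and $c=1/(1-Aq)$. We have $\eta(I_1)=\ell I_0+U+AU^*+AI_2$ and $U^*U=\ell I_0$. Block inversion gives
\[
G_{\rm e}=cI_2+(1+M)(I_0+qcU)(I_0+AqcU^*),\qquad \frac1{1+M}=1-\ell q-\ell Aq^2c=1-\ell qc .
\]
Hence $K=\ell qc=X\sigma c$ and $c=1+Aqc=1+AYK$. The images of $I_0,U,U^*,UU^*,I_2$ under $\eta$ are $I_1$ times $B,AB,B,AB,AB\ell$, respectively. The odd part of \eqref{eq:main} therefore reads
\[
\sigma=1+qB\bigl(A\ell c+(1+M)c^2\bigr)=1+ABK+BYMc .
\]
Substituting in $M=(1+M)X\sigma c$, we get
\[
M=X(1+M)(1+AYK)\bigl(1+ABK+BYM(1+AYK)\bigr).
\]
By Lagrange inversion, $n[X^n]M$ is the coefficient of $M^{n-1}$ in
\[
(1+M)^n\sum_{b,t,s}\binom nb\binom bt\binom{n+t}s(ABK)^{b-t}(BYM)^t(AYK)^s .
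\]
In the general term, $A$ and $K$ have exponent $a=b-t+s$, and $Y$ has exponent $r=s+t$. So $(r,a,b)$ determines $(b,t,s)$. Finally $[M^{n-1}]\,M^{a+t}(1+M)^{n-a}=\binom{n-a}{t+1}$.
\end{proof}

For $r=n-1$ the formula vanishes unless $t=b=n-1-a$. With $m=n-a$ blocks on top it becomes $\frac1n\binom n{m-1}\binom{n+m-1}{n-m}$, which is \cite[Theorem 1.1]{GNP}. Meanders of the next depth can also be counted explicitly.

\begin{proposition}
Let $w=z+O(z^2)$ and $v=z^2+O(z^3)$ be the power series satisfying
\[
w^2(1+w)^2(1-2v)=v(1-3v),\qquad w^2=z(1+w)(w+v).
\]
Then
\[
\sum_{n\ge1}N_3(n,1)z^n=\frac v{w(1+w)^2}=z+2z^2+8z^3+38z^4+198z^5+\cdots.
\]
\end{proposition}
\begin{proof}
Take $h=3$, $\ell=0$ and $A=B=1$. Let $P$ and $Q$ be the diagrams of type $(3,1)$ which pair the two upper, respectively the two lower, left points. Then $U^*U=P^*P=Q^*Q=0$ and $P^*Q=Q^*P=I_1$. By mirror symmetry, $G_{\rm e}=I_0+b(U+U^*)+cI_2+dUU^*$ for some series $b,c,d$. Thus
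\[
\eta(G_{\rm e})=(1+2b+d)I_1+(b+d)(P+P^*)+c(Q+Q^*)+cI_3+dPP^*.
\]
Put $\gamma=1/(1-zc)$, $w=\gamma-1=z\gamma c$ and $u=z\gamma(b+\gamma d)$. Block inversion gives
\begin{align}
G_{\rm o}&=\gamma I_3+z\gamma^2dPP^*+\sigma(I_1+uP+wQ)(I_1+uP^*+wQ^*),\notag\\
1/\sigma&=1-z(1+2b\gamma+d\gamma^2).\label{eq:sigma}
\end{align}
It follows that $\eta(G_{\rm o})=\sigma\gamma(U+U^*+\gamma I_2+2uUU^*)$. Inverting again,
\[
b=\sigma w,\qquad c=1+b\gamma,\qquad d=b^2+2bcu .
\]
Put $v=b\gamma w$. Then $zc=w/\gamma$ is the second equation of the statement. Moreover $d(1-2v)=b^2(1+2w)$, whence $1+2b\gamma+d\gamma^2=c\bigl(1+b\gamma/(1-2v)\bigr)$. With this, \eqref{eq:sigma} becomes the first equation. The $I_0$-component of \eqref{eq:system} is $H_3=z\sigma(1+b\gamma)=b/\gamma$, as claimed.
\end{proof}

\section{Meandric systems with a fixed loop weight}\label{sec:weight}

In this section $A,B>0$ are fixed. We give the singularity analysis of \eqref{eq:system} in full, since we need it for complex $\ell$ around $0$, where the system is not strongly connected.

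\begin{theorem}\label{thm:weight}
There are functions $R_h$ and $C_h$, analytic on a complex neighbourhood of $[0,\infty)$ and positive on $[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(i)] Uniformly for $\ell$ in a complex neighbourhood of any $\ell_0\ge0$,
\[
p_{h,n}(\ell)=C_h(\ell)\,R_h(\ell)^n\,n^{-3/2}\bigl(1+O(1/n)\bigr).
\]
\item[(ii)] Uniformly on compact subsets of $\mathbb C\setminus[0,\infty)$, the ratio $p_{h,n}(\ell)/R_h(|\ell|)^n$ is exponentially small.
\item[(iii)] We have $R_h'(0)>0$. The function $\mu(\ell)=\ell R_h'(\ell)/R_h(\ell)$ has positive derivative on $(0,\infty)$ and maps this interval onto $(0,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\ell_0\ge0$ and let $\mathcal S$ be as in Lemma \ref{lem:connected}. Put $J(z,\ell)=z\,\partial_y\Phi(\ell,y(z,\ell))$. From the definition of $\eta$, coefficientwise,
\begin{equation}\label{eq:terms}
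\Phi_{I_2}\ge A\,y_{I_1}y_{I_2},\qquad \Phi_{I_1}\ge B(1+\ell y_{I_0})(1+y_{I_1}).
\end{equation}
Since $y_{I_0}=z+\cdots$, the series $y_{I_1}$ contains the monomials $z$, $z^2$ and $\ell z^2$.

\emph{Step 1: the positive singularity.} Take $\ell=\ell_0$. Every $y_D$ is non-zero by Lemma \ref{lem:realize}. If $E$ leads to $D$, then $y_D\ge cz^my_E$ coefficientwise for some $c>0$ and $m$. So the series $y_D$ with $D\in\mathcal S$ have a common radius of convergence $\rho$. It is positive, because there are $O(16^n)$ windows of order $n$. By \eqref{eq:terms}, $Azy_{I_1}\le1$ on $(0,\rho)$. Hence $\rho<\infty$, and Lemma \ref{lem:connected} shows that $y^0=y(\rho,\ell_0)$ is finite. When $\ell_0=0$ we use here that $y_{I_0}$ is a polynomial in $z$ and the other $y_D$.

The matrix $J(z,\ell_0)$ is non-negative for $0<z\le\rho$. Its block on $\mathcal S$ is irreducible, and its remaining column, if any, is zero. For $0<z<\rho$ we have $y'=Jy'+y/z$ with $y,y'>0$, so its spectral radius is less than $1$. The spectral radius of $J_0=J(\rho,\ell_0)$ is then exactly $1$. Otherwise the implicit function theorem would continue $y$ analytically at $\rho$, against Pringsheim's theorem.

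By the Perron--Frobenius theorem, $1$ is a simple eigenvalue of $J_0$. The left eigenvector $u$ is positive on $\mathcal S$ and zero elsewhere. The right eigenvector $v$ is positive everywhere, because $I_1$ feeds $I_0$. We normalize $u\cdot v=1$.

\emph{Step 2: the other points.} Let $|z|\le\rho$ and $|\ell|=\ell_0$, with $(z,\ell)\ne(\rho,\ell_0)$. The three monomials above give $|y_{I_1}(z,\ell)|<y^0_{I_1}$. Thus $|J(z,\ell)|\le J_0$ entrywise, and by \eqref{eq:terms} the inequality is strict at $(I_2,I_2)$. By irreducibility, $J(z,\ell)$ has spectral radius less than $1$. The implicit function theorem continues $y$ analytically in both variables near this point. These continuations agree with each other by local uniqueness.

\emph{Step 3: the local form.} Near $(\rho,\ell_0,y^0)$ write $y=y^0+\xi v+y^\perp$ with $u\cdot y^\perp=0$. The matrix $J_0-\mathrm{Id}$ is invertible on $\ker u$. So the projection of \eqref{eq:system} onto $\ker u$ along $v$ determines $y^\perp$ as an analytic function of $(z,\ell,\xi)$, with $\partial_\xi y^\perp=0$ at the base point. One scalar equation remains, namely $f(z,\ell,\xi):=u\cdot(z\Phi-y)=0$. At the base point,
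\[
f_z=u\cdot\Phi>0,\qquad f_\ell=\rho\,u\cdot\partial_\ell\Phi>0,\qquad f_\xi=0,\qquad f_{\xi\xi}=\rho\,u\cdot\partial_y^2\Phi(v,v)>0,
\]
where the signs of $f_\ell$ and $f_{\xi\xi}$ come from \eqref{eq:terms}. Solve for $z$ and apply the Morse lemma with parameter $\ell$. The equation becomes $z=\rho(\ell)(1-\zeta^2)$, where $\zeta$ is an analytic coordinate replacing $\xi$, chosen with $\partial\xi/\partial\zeta<0$. Here $\rho(\ell)$ is analytic, $\rho(\ell_0)=\rho$ and $\rho'(\ell_0)=-f_\ell/f_z<0$.

For $\ell=\ell_0$ and $z<\rho$ our series has $\xi<0$. It therefore lies on the branch $\zeta=\sqrt{1-z/\rho(\ell)}$, on which
\[
H_h=c_0(\ell)-c_1(\ell)\zeta+c_2(\ell)\zeta^2+O(\zeta^3),\qquad c_1(\ell_0)>0,
\]
with analytic coefficients.

\emph{Step 4: proof of (i) and (ii).} Combine Steps 2 and 3, using compactness and local uniqueness. For some $\varepsilon>0$ and all $\ell$ near $\ell_0$, the function $H_h(\cdot,\ell)$ is analytic in $|z|<\rho+\varepsilon$ slit along $\rho(\ell)[1,\infty)$, and it has the expansion above uniformly. The transfer theorem \cite[Chapter VI and Section IX.7]{FS} gives (i), with $R_h=1/\rho(\ell)$ and $C_h=c_1/(2\sqrt\pi)$. These functions are determined by (i), so the local definitions agree.

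If $|\ell_1|=\ell_0$ and $\ell_1\ne\ell_0$, Step 2 shows that $H_h$ is analytic near $\{|z|\le\rho\}\times\{\ell_1\}$. Cauchy's estimate and compactness give (ii).

\emph{Step 5: proof of (iii).} Step 3 gives $R_h'(0)>0$. For $\ell_0>0$, put $\Lambda(s)=\log\bigl(R_h(\ell_0e^s)/R_h(\ell_0)\bigr)$. If $\Lambda$ were linear, (i) and (ii) would contradict each other at $\ell_0e^{\mathrm i\theta}$ for small $\theta\ne0$. Hence $\Lambda(s)=\mu(\ell_0)s+cs^m+\cdots$ with $c\ne0$ and $m\ge2$.

Let $k_n$ be the number of loops of a system chosen with probability proportional to its weight in $p_{h,n}(\ell_0)$. By (i), the characteristic function of $(k_n-n\mu(\ell_0))/n^{1/m}$ tends to $\exp(c(\mathrm i\theta)^m)$. By L\'evy's theorem, this limit is a characteristic function. If $m>2$, its law would have second moment zero, which is impossible since $c\ne0$. So $m=2$, and $\ell_0\mu'(\ell_0)=2c>0$.

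Finally, $\mu(0)=0$. For $\ell\ge1$ we have $\ell^{n-1}\le p_{h,n}(\ell)\le p_{h,n}(1)\ell^{n-1}$, so $\ell\le R_h(\ell)\le R_h(1)\ell$. As $\mu$ is increasing, this forces $\mu(\ell)\to1$ when $\ell\to\infty$.
\end{proof}

\begin{corollary}
For each $\ell>0$, the number of loops of a system drawn according to the weights in $p_{h,n}(\ell)$ satisfies a central limit theorem, with centering $n\mu(\ell)$ and variance $n\ell\mu'(\ell)$. For $A=B=1$ and fixed $k\ge1$,
\[
N_h(n,k)\sim\frac{C_h(0)}{(k-1)!}\Bigl(\frac{R_h'(0)}{R_h(0)}\Bigr)^{k-1}n^{k-5/2}R_h(0)^n .
\]
\end{corollary}
\begin{proof}
The first claim is contained in Step 5. For the second, apply (i) at $\ell=t/n$ and extract the coefficient of $t^{k-1}$.
\end{proof}

\section{Meandric systems with a prescribed number of loops}\label{sec:loops}

From now on $A=B=1$. Theorem \ref{thm:weight} controls $N_h(n,k)$ as long as $k/n$ stays away from $1$. The remaining range corresponds to $\ell\to\infty$, and we treat it by a decomposition into irreducible systems.

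\begin{proposition}\label{prop:many}
There are $x'>x_h$, a constant $C$, and convergent real power series $F,V$ in $(s,t)$, with $F(0)=0$ and $\partial_sF(0),\partial_tF(0),V(0)>0$, such that for all $0\le r<n$,
\[
(r+1)N_h(n,n-r)=x_h^{-n}\,[s^rt^r]\,V^{r+1}e^{nF}+O\bigl(C^r(x')^{-n}\bigr).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: irreducible systems.} The outermost top arches cut $[2n]$ into intervals, which we call \emph{factors}. Link two factors when a bottom arch joins them. Call a non-empty system \emph{irreducible} if its factors form one connected class. Distinct classes, with their bottom arches, give disjoint connected subsets of the closed lower half-plane, so they do not cross. A non-empty system is therefore obtained in a unique way from an irreducible one, the class of its first factor, by inserting an arbitrary, possibly empty, system after each factor. The insertions take place at top height $0$, so they respect the bound on the depth.

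Call $r=n-k$ the \emph{defect}. It is additive under insertion, and a loop with $j$ top arches contributes $j-1$ to it. Such a loop meets at most $j$ factors. Hence an irreducible system with $f$ factors has $r\ge f-1$. We can thus define the power series
\[
L(X,Y,t)=\sum_{\text{irreducible}}X^nY^{r-f+1}t^{f-1}.
\]
For $g=1+M_h(X,Y,1,1)$, the decomposition gives
\begin{equation}\label{eq:g}
g=1+g\,L(X,Y,Yg).
\end{equation}
The defect is zero exactly when the top and the bottom are equal, so $L(X,0,0)=X\Gamma_{h-1}(X)$. Also $L$ contains the monomial $X^2t$, which comes from a meander of order two.

\emph{Step 2: convergence of $L$.} Fix $0<x<x_{h-1}$, and consider an irreducible system of defect $r\ge1$. Call a loop with a single top arch a \emph{circle}. The other loops have at most $2r$ top arches in total. Keep these loops and the circles surrounding any of them. A top arch lies under at most $h-1$ others, so the kept system has order $m\le2rh$.

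The discarded circles surround no kept point. They form systems of defect zero in the gaps of the kept system. By irreducibility, these are empty in the gaps of top height $0$. In the other gaps they have depth at most $h-1$. The sum of $x^n$ over the irreducible systems of defect $r$ is therefore at most
\[
\sum_{m=1}^{2rh}\bigl(16\,x\,\Gamma_{h-1}(x)^2\bigr)^m\le C_x^{\,r}
\]
for some constant $C_x$. Since $r$ is the total degree in $(Y,t)$, the series $L$ converges for $|X|\le x$ and small $Y,t$.

\emph{Step 3: inversion.} By \eqref{eq:xj}, $x_h<x_{h-1}$. The function $1-X\Gamma_{h-1}=1/\Gamma_h$ vanishes at $x_h$. As $X\Gamma_{h-1}=X+X^2+\cdots$ has non-negative coefficients, this zero is simple and is the only one in $|X|\le x_h$. Choose $x'\in(x_h,x_{h-1})$ so that it is the only one in $|X|\le x'$.

For $X$ near this closed disc and small $t$, the implicit function theorem gives a unique small solution of $Y=t(1-L(X,Y,t))$. It has the form $Y=t\Psi(X,t)$, with $\Psi$ analytic and $\Psi=1-L(X,t\Psi,t)$. In particular,
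\[
\Psi(X,0)=1-X\Gamma_{h-1}(X),\qquad \partial_X\Psi(x_h,0)<0,\qquad \partial_t\Psi(x_h,0)=-\partial_tL(x_h,0,0)<0 .
\]
For small $t$, then, $\Psi(\cdot,t)$ has exactly one zero $x_*(t)$ in $|X|\le x'$. It is simple and analytic in $t$, with $x_*(0)=x_h$ and $x_*'(0)<0$.

By \eqref{eq:g}, for small $X$ the function $Y\mapsto Yg$ is the inverse of $t\mapsto t\Psi(X,t)$. Lagrange inversion yields
\[
(r+1)N_h(n,n-r)=[X^nt^r]\,\Psi(X,t)^{-r-1}.
\]
Fix $t$ on a small circle, and move the contour for $[X^n]$ to $|X|=x'$. There $\Psi$ is bounded away from zero, which gives the error term. In the residue at $x_*(t)$, substitute $X=x_*(t)e^{-s}$. Its contribution is
\[
x_*(t)^{-n}\,[s^r]\,e^{ns}V(s,t)^{r+1},\qquad V(s,t)=\frac s{\Psi(x_*(t)e^{-s},t)} .
\]
The function $V$ is analytic at the origin, with $V(0)=-1/(x_h\partial_X\Psi(x_h,0))>0$. It remains to take $F=s+\log(x_h/x_*(t))$ and to extract the coefficient of $t^r$.
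\end{proof}

We can now treat all values of $k$ at once.

\begin{theorem}\label{thm:uniform}
For every $h\ge2$ there are real-analytic functions $\phi_h,\chi_h$ on the closed interval $[0,1]$ such that, as $n\to\infty$, uniformly for $1\le k\le n$,
\[
N_h(n,k)=\frac1n\binom n{k-1}\binom{2n}{n-k}\,e^{n\phi_h(k/n)+\chi_h(k/n)}\bigl(1+O(1/n)\bigr).
\]
\end{theorem}
\begin{proof}
Fix $\kappa\in[0,1]$. For two functions of $(n,k)$, write $\doteq$ if, for $k/n$ near $\kappa$, their ratio is $\exp\bigl(n\phi(k/n)+\chi(k/n)+O(1/n)\bigr)$ with $\phi,\chi$ real-analytic near $\kappa$. This is an equivalence relation compatible with products. The ratio determines $\phi$ and $\chi$, as one sees along the multiples of a fixed pair $(n,k)$. By compactness, it is enough to prove at every $\kappa$ that
\[
N_h(n,k)\doteq Z(n,k):=\frac1n\binom n{k-1}\binom{2n}{n-k}.
\]
Put $r=n-k$. If $m$ is one of $n,2n,n+k,k-1,r,r+1$, and $m/n$ stays away from $0$, Stirling's formula gives $m!\doteq n^{m+1/2}$. Hence
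\begin{equation}\label{eq:Z}
Z\doteq\frac{n^{k-5/2}}{(k-1)!}\quad(\kappa=0),\qquad
Z\doteq n^{-2}\quad(0<\kappa<1),\qquad
Z\doteq\frac{n^{2r}}{r!\,(r+1)!}\quad(\kappa=1).
\end{equation}
We show that $N_h(n,k)=[\ell^{k-1}]p_{h,n}(\ell)$ has the same three forms.

\emph{Case $\kappa=0$.} By Theorem \ref{thm:weight}(i),
\[
N_h(n,k)=R_h(0)^nn^{-3/2}\,[\ell^{k-1}]\bigl(C_h(\ell)+O(1/n)\bigr)\bigl(R_h(\ell)/R_h(0)\bigr)^n .
\]
Since $R_h'(0)>0$, Lemma \ref{lem:saddle} applies with $d=1$ and $V=1$. It gives the first form in \eqref{eq:Z}, because $n\phi(\frac{k-1}n)=n\phi(\frac kn)-\phi'(\frac kn)+O(1/n)$.

\emph{Case $0<\kappa<1$.} By Theorem \ref{thm:weight}(iii), $\lambda=\mu^{-1}(k/n)$ is an analytic function of $k/n$. Apply Cauchy's formula on the circle $\ell=\lambda e^{\mathrm i\theta}$, and fix a small $\delta>0$. The part $|\theta|\ge\delta$ is negligible by (ii). On $|\theta|\le\delta$ we use (i), and $\theta=0$ is a non-degenerate saddle point. Laplace's method gives
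\[
N_h(n,k)=\frac{C_h(\lambda)R_h(\lambda)^n\lambda^{1-k}}{n^2\sqrt{2\pi\lambda\mu'(\lambda)}}\bigl(1+O(1/n)\bigr)\doteq n^{-2}.
\]
This also expresses $\phi_h$ and $\chi_h$ in terms of $R_h$ and $C_h$.

\emph{Case $\kappa=1$.} Apply Lemma \ref{lem:saddle}, with $d=2$ and $W=V$, to the main term of Proposition \ref{prop:many}. That term is $\doteq(n^r/r!)^2$. It is at least $c^{r+1}x_h^{-n}$ for some $c>0$, since $n^r\ge r!$ and $n\phi(r/n)=O(r)$. For $r\le\varepsilon n$ with $\varepsilon$ small, the error $C^r(x')^{-n}$ is exponentially smaller. Dividing by $r+1$ gives the third form in \eqref{eq:Z}.
\end{proof}

\section{An operator model and the limit of large depth}\label{sec:operator}

A system of order $n$ has depth at most $n$. The growth rate of unrestricted meandric systems is therefore $R_\infty(\ell)=\limsup_np_{n,n}(\ell)^{1/n}$, and $R_\infty(0)$ is the growth rate of meanders.

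\begin{proposition}\label{prop:limit}
For every $\ell\ge0$, the sequence $R_h(\ell)$ increases strictly to $R_\infty(\ell)$.
\end{proposition}
\begin{proof}
Clearly $R_h\le R_{h+1}\le R_\infty$. Suppose $R_h=R_{h+1}$. In passing from $h$ to $h+1$, the polynomials $\Phi_D$ and the series $y_D$ only gain terms. So the irreducible block of $J_0$ for $h$ is dominated by a proper principal submatrix of the one for $h+1$. This is impossible, since both blocks have spectral radius $1$.

For $\ell>0$, juxtaposition shows that $\ell p_{h,n}(\ell)$ is supermultiplicative in $n$. Hence $R_h\ge(\ell p_{h,h})^{1/h}$. For $\ell=0$, juxtapose two meanders, the first of order $n$, and replace the bottom arches $\{i,2n\}$, $\{2n+1,j\}$ by $\{i,j\}$, $\{2n,2n+1\}$. This produces a meander, leaves the top unchanged, and is injective for given orders. Hence $R_h(0)\ge p_{h,h}(0)^{1/h}$. Now let $h\to\infty$.
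\end{proof}

For a quantitative statement we use a consequence of V.~F.~R.~Jones's work \cite{Jones}, the positivity of the Markov trace; see also \cite{DGG2,CJS}. If $\ell$ belongs to
\[
\mathcal J=\{2\cos(\pi/m):m\ge3\}\cup[2,\infty),
\]
then the form $\langle\pi,\pi'\rangle=\ell^{\,\text{number of loops of }(\pi,\pi')}$ on the span of $\nc_2(2n)$ is positive semidefinite for every $n$.

\begin{theorem}\label{thm:rate}
For all $\ell\in\mathcal J$ and $h\ge2$,
\[
\cos^2\Bigl(\frac\pi{h+2}\Bigr)R_\infty(\ell)\le R_h(\ell)<R_\infty(\ell).
\]
At $\ell=1$ the first inequality is an equality for every $h$.
\end{theorem}
\begin{proof}
For $i,j\ge0$ with $i+j$ even, let $\mathcal H_{i,j}$ be the span of $\nc_2(i+j)$ with the form above, modulo null vectors. A pairing in $\mathcal H_{i,j}$ describes the part of a system to the left of a vertical line which meets $i$ top arches and $j$ bottom arches. On the Hilbert sum of these spaces we define two operators. The operator $\mathsf C:\mathcal H_{i,j}\to\mathcal H_{i+1,j+1}$ inserts a pair of adjacent points between the two groups. The operator $\mathsf S:\mathcal H_{i,j}\to\mathcal H_{i+1,j-1}$ keeps the pairing, and is zero if $j=0$. Both are bounded, since $\mathsf C/\sqrt\ell$ is an isometry and $\mathsf S$ is a partial isometry.

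The four terms of $T=\mathsf C+\mathsf C^*+\mathsf S+\mathsf S^*$ are the four ways in which the vertical line can pass a crossing point. With $\Omega$ the empty pairing, this gives $\langle T^{2n}\Omega,\Omega\rangle=\ell p_{n,n}(\ell)$. Hence $R_\infty\le\|T\|^2$.

For $m\in\mathbb Z$, let $T_m$ be the compression of $T$ to the levels $m\le i\le m+h$. We claim that $\|T_m\|^2\le R_h$. Take a pairing $\xi\in\mathcal H_{i,j}$ at one of these levels. Then $\langle T_m^{2n}\xi,\xi\rangle$ is a sum over pairs of paths of length $2n$. The top path goes from $i$ to $i$ within these levels, and the bottom path goes from $j$ to $j$. Each pair contributes $\ell$ to the number of loops of its picture, closed at both ends by $\xi$. At most $i+j$ of these loops meet the closures, and the others depend only on the steps of the two paths.

Lower the top path by $\max(m,0)$, so that it lies in $[0,h]$. Raise the bottom path by $0$ or $1$ so that the parities agree. Complete the two paths to Dyck paths by fixed prefixes and suffixes of a common length $n_0$, keeping the top in $[0,h]$. This is an injection into the systems of order $n+n_0$ with top depth at most $h$, and it preserves the loops of the second kind. As $\ell\ge1$,
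\[
\langle T_m^{2n}\xi,\xi\rangle\le\ell^{\,i+j+1}p_{h,n+n_0}(\ell).
\]
The spectral measure of $T_m$ at $\xi$ is thus supported in $[-\sqrt{R_h},\sqrt{R_h}]$. The vectors $\xi$ span a dense subspace, and the claim follows.

We conclude by a localization argument, familiar from Schr\"odinger operators as the IMS formula. Let $f(i)=\sqrt{2/(h+2)}\,\sin\frac{(i+1)\pi}{h+2}$ for $0\le i\le h$, and $f(i)=0$ otherwise. Then $\sum_if(i)^2=1$ and $\sum_if(i)f(i+1)=\cos\frac\pi{h+2}$. Let $F_m$ act on $\mathcal H_{i,j}$ as the scalar $f(i-m)$. Since $T$ changes $i$ by $\pm1$, every vector $\xi$ satisfies
\[
\cos\Bigl(\frac\pi{h+2}\Bigr)|\langle T\xi,\xi\rangle|=\Bigl|\sum_m\langle T_mF_m\xi,F_m\xi\rangle\Bigr|\le\sqrt{R_h}\sum_m\|F_m\xi\|^2=\sqrt{R_h}\,\|\xi\|^2 .
\]
This proves the first inequality, and the second follows from Proposition \ref{prop:limit}. At $\ell=1$ the two sides are counted independently, so $R_\infty=16$ and $R_h=4/x_h$. Equality then follows from \eqref{eq:xj}.
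\end{proof}

\begin{remark}
The first inequality does not extend to all $\ell\ge0$. For meanders, $R_2(0)\approx5.22$ by \cite{GNP}, whereas $\cos^2(\pi/4)R_\infty(0)\ge5.69$ by \cite{AP}. We do not know whether it holds for every $\ell\ge1$.
\end{remark}

\end{document}
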